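\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Yoshioka's isomorphisms induced by Fourier-Mukai functors}
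\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Mukai [Mu1] showed that the Poincar\'e bundle identifies the derived
categories of an abelian variety and its dual. The universal family of a
compact two-dimensional moduli space of stable sheaves on an abelian or a K3
surface defines an equivalence in the same way [Br1]. Such a functor need
not preserve stability. Yoshioka ([Y1], see also [Y2, sect.~7]) proved that
it does so for sheaves of twisted degree $1$ on a surface of Picard number
$1$: according to the sign of a Mukai pairing, either the functor or its
composition with the derived dual gives an isomorphism of moduli spaces.

His proof treats the two signs by different arguments. It bounds the number
of points where cohomology jumps, using a stability lemma for extensions and
evaluation maps together with the Bogomolov inequality. It then applies
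spectral sequences and a Harder-Narasimhan filtration. It also needs the
matrix of the cohomological transform, the ampleness of a determinant line
bundle, and Mukai's theorem on the stability of simple isotropic bundles.
Later Huybrechts [H] showed that these functors identify certain tilts of
the categories of coherent sheaves (see [P] for abelian surfaces).
Isomorphisms of this kind are now usually obtained by combining such an
equivalence with a comparison of Bridgeland and Gieseker stability and a
study of walls ([MYY], [Y4]).

In this note, we give a short direct proof of Yoshioka's theorem
(Theorem \ref{thm:main}). Call a complex \emph{positive} if it has no
cohomology in degrees $>0$ and all non-zero torsion free quotients of its
$H^0$ have positive twisted degree. The proof consists of two degree counts.
The first, \eqref{eq:first}, shows that a complex $K$ of twisted degree $1$
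and rank $\geq 0$ is a stable sheaf exactly when $K$ and $K^{\vee}[1]$ are
both positive. This condition is self-dual, so the two signs become one
case. The second, \eqref{eq:second}, shows that the shifted functor
preserves positivity. It also shows that the universal family restricts to
stable bundles on the other surface, which gives the inverse map. None of
the tools listed in the previous paragraph is used. Apart from the fact that
the functor is an equivalence, we need only slope stability, Riemann-Roch,
Serre vanishing, duality and base change.

Several ideas come from earlier work. Positive complexes form one half of
the tilted $t$-structure of [Br2], so the statement of
Proposition \ref{prop:positive} is a form of Huybrechts' theorem, which is
the closest earlier result. Transforming a destabilizing quotient back to
the first surface is the method of [Y1]. Slope bounds like
Lemma \ref{lem:sign} occur in [Y3] and [P]. Minimal degree and the derived
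dual are used in the tilted category in [AB] and [MYY]. Our contribution is
the reduction of the whole theorem to the two counts.

Section 2 contains the first count and involves no Fourier-Mukai functor.
Section 3 contains the second count and the theorem.

\vspace{1pc}

{\it Notation.}
All surfaces are complex abelian or K3 surfaces of Picard number $1$, and
all sheaves are coherent. On such a surface $S$, we write $\OO_S(1)$ for an
ample generator of $\NS(S)$ and $\omega$ for the class of a point.
The bounded derived category is $\D(S)$, and $\D^{\leq n}$ (resp.\
$\D^{\geq n}$) consists of the complexes $K$ whose cohomology sheaves
$H^i(K)$ vanish for $i>n$ (resp.\ $i<n$). For $K \in \D(S)$, we define
$\deg K \in \ZZ$ by $c_1(K)=(\deg K)\,c_1(\OO_S(1))$, and we put
\[
K^{\vee}:=\mathbf{R}\mathcal{H}om(K,\OO_S), \qquad K^{\dagger}:=K^{\vee}[1].
\]
Thus $K^{\dagger\dagger}\cong K$, $\rk K^{\dagger}=-\rk K$ and
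$\deg K^{\dagger}=\deg K$.

The Mukai vector is $v(K):=\ch(K)\sqrt{\td_S}$. The Mukai pairing is
$\langle u,v \rangle:=-\int_S u^{\vee}v$, where $u \mapsto u^{\vee}$ changes
the sign of the component in $H^2$. ``Stable'' means Gieseker stable, and in
particular pure, while $\mu$-stable sheaves are non-zero and torsion free.
For an ample $L$, the stable sheaves with Mukai vector $v$ have a coarse
moduli scheme $M_L(v)$. It is the same for all ample $L$, as the Picard
number is $1$.

\section{A criterion for stability}

\subsection{Preliminaries}

A \emph{twisted degree} on $S$ is a function
\[
\delta=\alpha \deg+\beta \rk, \qquad \alpha,\beta \in \ZZ,\ \alpha>0.
\]
We may test $\mu$-stability with $\delta/\rk$ in place of the slope. A
torsion sheaf has $\delta \geq 0$, with equality exactly when it has finite
length. The twisted degree $\delta^{\dagger}:=\alpha\deg-\beta\rk$ satisfies
$\delta^{\dagger}(K^{\dagger})=\delta(K)$.

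A sheaf is \emph{$\delta$-positive} if $\delta(B)>0$ for each of its
non-zero torsion free quotients $B$. A complex $K$ is
\emph{$\delta$-positive} if $K \in \D^{\leq 0}$ and $H^0(K)$ is
$\delta$-positive. We shall use two elementary remarks.
\begin{enumerate}
\item[(a)]
Torsion sheaves and quotients of $\delta$-positive sheaves are
$\delta$-positive. A $\delta$-positive sheaf $F$ has
$\delta(F)=\delta(F_{\tor})+\delta(F/F_{\tor}) \geq 0$, with equality only
if $F$ has finite length.
\item[(b)]
A non-zero torsion free sheaf with $\delta \leq 0$ has a $\mu$-stable
quotient with $\delta \leq 0$: among the non-zero torsion free quotients
with $\delta\leq 0$, take one of least rank. Likewise, a non-zero torsion
free sheaf with $\delta \geq 0$ has a $\mu$-stable subsheaf with
$\delta \geq 0$. In particular, a sheaf $F$ is $\delta$-positive if and only
if $\Hom(F,G)=0$ for all $\mu$-stable $G$ with $\delta(G) \leq 0$.
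\end{enumerate}

\subsection{The case of $\delta(v)=1$}

Let $\cS_{\delta}(v)$ be the set of isomorphism classes of $K \in \D(S)$
with $v(K)=v$ such that $K$ is $\delta$-positive and $K^{\dagger}$ is
$\delta^{\dagger}$-positive. By definition, we have a bijection
\begin{equation}\label{eq:selfdual}
\dagger:\cS_{\delta}(v) \longrightarrow \cS_{\delta^{\dagger}}(-v^{\vee}).
\end{equation}

\begin{prop}\label{prop:criterion}
If $\delta(v)=1$ and $\rk v \geq 0$, then $\cS_{\delta}(v)$ is the set of
stable sheaves with Mukai vector $v$. If $\rk v>0$, these sheaves are
$\mu$-stable.
\end{prop}

\begin{proof}
(1) \emph{A stable sheaf $E$ with $v(E)=v$ belongs to $\cS_{\delta}(v)$.}
It is either torsion or $\mu$-semi-stable with $\delta(E)>0$, so it is
$\delta$-positive. Since $E$ is pure of positive dimension, it has
projective dimension $\leq 1$. Hence $E^{\dagger} \in \D^{\leq 0}$, and
$H^0(E^{\dagger})=\mathcal{E}xt^1(E,\OO_S)$ is torsion.

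(2) \emph{Every $K \in \cS_{\delta}(v)$ is a sheaf.}
Since $K \in \D^{\leq 0}$ and $K^{\vee} \in \D^{\leq 1}$, the derived fibres
of $K$ have cohomology only in degrees $-1$ and $0$. So $K$ is represented
by a map of vector bundles $f:V \to W$ placed in these degrees. The sheaf
$C:=\coker f=H^0(K)$ is $\delta$-positive, and
$C':=\coker f^{\vee}=H^0(K^{\dagger})$ is $\delta^{\dagger}$-positive.
As $\ker f=\mathcal{H}om(C',\OO_S)$, we get
\begin{equation}\label{eq:first}
1=\delta(C)-\delta(\ker f)=\delta(C)+\delta^{\dagger}(C'/C'_{\tor}).
\end{equation}
If $\ker f \neq 0$, then $\rk C=\rk v+\rk C' \geq \rk C'>0$, and both terms
on the right are $\geq 1$ by (a). This is absurd, so $f$ is injective and
$K \cong C$.

(3) \emph{$C$ is stable.}
For every point $s$ we have $\Hom(\CC_s,W)=\Ext^1(\CC_s,V)=0$, and hence
$\Hom(\CC_s,C)=0$. So non-zero torsion subsheaves of $C$ have $\delta>0$.
On the other hand, if $A \subset C$ and $C/A$ is not of finite length, then
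$\delta(A)=1-\delta(C/A) \leq 0$ by (a). For $\rk C>0$, these two facts show
that $C$ is torsion free and $\mu$-stable. For $\rk C=0$, they show that $C$
is pure of dimension $1$ and that every non-zero subsheaf has finite
colength. Thus $C$ is stable in both cases.
\end{proof}

\section{Fourier-Mukai functors}

\subsection{Preliminaries}

Let $X,Y$ be surfaces and $\E$ a vector bundle of rank $r_0>0$ on
$X \times Y$. We write $\E_x$ and $\E_y$ for its restrictions to
$\{x\} \times Y$ and $X \times \{y\}$, and $p_X,p_Y$ for the projections.
The functors
\[
\Phi(K):=\mathbf{R}p_{Y*}(\E \otimes p_X^*K)[1], \qquad
\Psi(N):=\mathbf{R}p_{X*}(\E^{\vee} \otimes p_Y^*N)[1]
\]
between $\D(X)$ and $\D(Y)$ are adjoint, because the canonical bundles are
trivial. They send $\D^{\leq 0}$ to $\D^{\leq 1}$ and $\D^{\geq 0}$ to
$\D^{\geq -1}$, and
\[
\Phi(\CC_x)=\E_x[1], \qquad \Psi(\CC_y)=\E_y^{\vee}[1].
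\]
For a sheaf $G$, the sheaf $H^{-1}(\Phi G)$ is torsion free, being the
direct image of a $Y$-flat sheaf. The same holds for $\Psi$.

Let $\delta$ be a twisted degree on $X$. In this subsection and the next, we
assume the following condition on $(\E,\delta)$.
\begin{itemize}
\item[$(*)$]
$\Phi$ and $\Psi$ are mutually inverse equivalences, and each $\E_y^{\vee}$
is $\mu$-stable with $\delta(\E_y^{\vee})=0$.
\end{itemize}
Nothing is assumed about the stability of $\E_x$.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item[(1)]
If $A \in \D^{\leq 0}(Y)$, then $H^1(\Psi A)$ is $\delta$-positive.
\item[(2)]
If $B$ is a torsion free sheaf on $Y$, then $H^{-1}(\Psi B)$ is zero or has
$\delta<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be a $\mu$-stable sheaf on $X$. A non-zero map $\E_y^{\vee} \to G$
when $\delta(G) \leq 0$, or $G \to \E_y^{\vee}$ when $\delta(G) \geq 0$, is
an isomorphism in codimension $1$. Then $\E_y^{\vee}$ is the reflexive hull
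of $G$. This happens for at most one $y$, since $\Psi$ is an equivalence.

(1) Let $\delta(G) \leq 0$. Then $H^0(X,\E_y \otimes G)=0$ for general $y$,
so the torsion free sheaf $H^{-1}(\Phi G)$ vanishes and
$\Phi G \in \D^{\geq 0}$. Hence
\[
\Hom(H^1(\Psi A),G)=\Hom(\Psi A[1],G)=\Hom(A[1],\Phi G)=0,
\]
and we conclude by (b).

(2) Let $\delta(G) \geq 0$. The fibre of $H^1(\Phi G)$ at $y$ is
$H^2(X,\E_y \otimes G)$, which is dual to $\Hom(G,\E_y^{\vee})$.
So $H^1(\Phi G)$ is torsion, and
\[
\Hom(G,H^{-1}(\Psi B))=\Hom(G[1],\Psi B)=\Hom(\Phi G[1],B)
=\Hom(H^1(\Phi G),B)=0.
\]
Since $H^{-1}(\Psi B)$ is torsion free, we again conclude by (b).
\end{proof}

Instead of computing the transform on cohomology, we carry $\delta$ over to
$Y$.

\begin{lem}\label{lem:degree}
$\hat{\delta}:=\delta \circ \Psi$ is a twisted degree on $Y$.
\end{lem}

\begin{proof}
By Grothendieck-Riemann-Roch, $\hat{\delta}$ is a linear function of the
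Mukai vector. It vanishes on $\CC_y$ by $(*)$, so
$\hat{\delta}=\alpha\deg+\beta\rk$. The values
$\hat{\delta}(\OO_Y(n))=\alpha n+\beta$ are integers, so
$\alpha,\beta \in \ZZ$. For $n \gg 0$, Serre vanishing and duality show that
$\Psi(\OO_Y(n))$ is non-zero and concentrated in degree $-1$, while
$\Psi(\OO_Y(-n))$ is concentrated in degree $1$. Lemma \ref{lem:sign} gives
$\alpha n+\beta>0 \geq -\alpha n+\beta$. Hence $\alpha>0$.
\end{proof}

\subsection{Preservation of positivity}

\begin{lem}\label{lem:key}
Let $K \in \D(X)$. Suppose that $\Phi K \in \D^{\leq 0}$, that $H^0(K)$ is
$\delta$-positive, and that $H^1(K)$ has finite length $\ell$. If $B$ is a
torsion free quotient of $H^0(\Phi K)$ with $\hat{\delta}(B) \leq 0$, then
$\rk B=m r_0$ for an integer $m \leq \ell$.
\end{lem}

\begin{proof}
Complete the map $\Phi K \to B$ to a triangle $A \to \Phi K \to B$. This map
is surjective on $H^0$, so $A \in \D^{\leq 0}$. Applying $\Psi$, we get an
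exact sequence
\[
H^0(K) \xrightarrow{\ g\ } H^0(\Psi B) \to H^1(\Psi A) \to
H^1(K) \to H^1(\Psi B) \to 0.
\]
The last two sheaves have length $\leq \ell$, so $\delta$ vanishes on them.
Therefore
\begin{equation}\label{eq:second}
\hat{\delta}(B)=\delta(\Psi B)
=-\delta(H^{-1}(\Psi B))+\delta(\im g)+\delta(H^1(\Psi A)).
\end{equation}
By Lemma \ref{lem:sign} and (a), each of the three terms on the right is
$\geq 0$. So all three are $0$, which means that $H^{-1}(\Psi B)=0$ and that
$\im g$ and $H^1(\Psi A)$ have finite length. Then $H^0(\Psi B)$ has finite
length as well. Since $B=\Phi(\Psi B)$ and $\rk \Phi(\CC_x)=-r_0$, we obtain
\[
\rk B=r_0\bigl(\len H^1(\Psi B)-\len H^0(\Psi B)\bigr). \qedhere
\]
\end{proof}

\begin{prop}\label{prop:positive}
A complex $K \in \D(X)$ is $\delta$-positive if and only if $\Phi K$ is
$\hat{\delta}$-positive.
\end{prop}

\begin{proof}
(1) \emph{The ``only if'' part.}
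Let $K$ be $\delta$-positive. For $i \geq 1$ and $y \in Y$,
\[
\Hom(\Phi K,\CC_y[-i])=\Hom(K,\E_y^{\vee}[1-i])=0.
\]
Indeed, this follows from $K \in \D^{\leq 0}$ for $i>1$, and from (b) for
$i=1$. The top non-zero cohomology sheaf of a complex maps onto some
$\CC_y$, so $\Phi K \in \D^{\leq 0}$. Now Lemma \ref{lem:key} with $\ell=0$
says that $\Phi K$ is $\hat{\delta}$-positive.

(2) \emph{The ``if'' part.}
Apply Lemma \ref{lem:key} to $\CC_x[-1]$, for which $\ell=1$ and the
transform is $\E_x$. It says that a torsion free quotient of $\E_x$ with
$\hat{\delta} \leq 0$ has rank $0$ or $r_0$. Since
$\hat{\delta}(\E_x)=-\delta(\CC_x)=0$, the bundle $\E_x$ is $\mu$-stable.
Thus $(\E^{\vee},\hat{\delta})$ satisfies $(*)$ with $X$ and $Y$
interchanged. This interchanges $\Phi$ and $\Psi$, and
$\hat{\delta} \circ \Phi=\delta$. So (1) applies to $\Psi$.
\end{proof}

\subsection{Isomorphisms of moduli spaces}

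We now take the setting of [Y1]. Let $\NS(X)=\ZZ L$ with $L$ ample and
$(L^2)=2r_0k$, where $r_0,k>0$ are coprime. Let $d_0$ be an integer prime to
$r_0$, and put
\[
v_0:=r_0+d_0c_1(L)+d_0^2k\,\omega, \qquad Y:=M_L(v_0).
\]
Then $Y$ is an abelian or a K3 surface and a fine moduli space (cf.\ [Mu2]).
As in [Y1], the universal family $\E$ is assumed to be locally free. Let
$\F:=\Phi[-1]$ be the Fourier-Mukai functor of $\E$, and $\F_H$ the map it
induces on Mukai vectors.

We check $(*)$ for $\delta:=r_0\deg+d_0\rk$. Clearly
$\delta(\E_y^{\vee})=0$. The bundles $\E_y$ and $\E_y^{\vee}$ are
$\mu$-stable because $(r_0,d_0)=1$. They are simple, and
$\Ext^i(\E_y^{\vee},\E_{y'}^{\vee})=0$ for all $i$ and $y \neq y'$, by
stability, Serre duality and $\langle v_0,v_0 \rangle=0$. When the canonical
bundle is trivial, these two properties imply that $\Psi$ is an equivalence
[Br1, Thm.~1.1]. It identifies the rational vector spaces spanned by Mukai
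vectors on $X$ and $Y$, so $Y$ also has Picard number $1$.

Let $\hat{L}$ be any ample line bundle on $Y$.\footnote{The line bundle used
in [Y1] is $\det \Phi(U)$, where $v(U)=c_1(L)-2kd_0\omega$. It is ample by
Lemma \ref{lem:degree}, since $\rk\Phi(U)=\langle v(U),v_0^{\vee}\rangle=0$
and $\hat{\delta}(\Phi U)=\delta(U)=r_0>0$.}

\begin{thm}[Yoshioka]\label{thm:main}
Let $v=r+dc_1(L)+a\omega$ be a Mukai vector with $r \geq 0$ and
$dr_0+rd_0=1$.
\begin{enumerate}
\item[(1)]
If $\langle v,v_0^{\vee} \rangle \leq 0$, then $E \mapsto \F(E)^{\vee}$ is
an isomorphism $M_L(v) \to M_{\hat{L}}(\F_H(v)^{\vee})$.
\item[(2)]
If $\langle v,v_0^{\vee} \rangle \geq 0$, then $E \mapsto \F(E)[1]$ is an
isomorphism $M_L(v) \to M_{\hat{L}}(-\F_H(v))$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) \emph{The maps are bijections between the sets of stable sheaves.}
Let $\Phi':\D(X) \to \D(Y)$ be defined like $\Phi$, with $\E^{\vee}$ in
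place of $\E$. Grothendieck duality gives
\[
\Phi(K)^{\dagger}=\F(K)^{\vee}\cong\Phi'(K^{\dagger}).
\]
So $\Phi'$ is an equivalence, and $(\E^{\vee},\delta^{\dagger})$ satisfies
$(*)$. The twisted degree which it induces on $Y$ is
$\hat{\delta}^{\dagger}$, because
$\hat{\delta}^{\dagger}(\Phi'(K^{\dagger}))=\hat{\delta}(\Phi K)
=\delta^{\dagger}(K^{\dagger})$.
Put $w:=-\F_H(v)$. Proposition \ref{prop:positive} for $\Phi$ and $\Phi'$,
followed by \eqref{eq:selfdual}, gives bijections
\[
\cS_{\delta}(v) \xrightarrow{\ \Phi\ } \cS_{\hat{\delta}}(w)
\xrightarrow{\ \dagger\ } \cS_{\hat{\delta}^{\dagger}}(-w^{\vee}).
\]
The three Mukai vectors have twisted degree $dr_0+rd_0=1$. By Riemann-Roch,
their ranks are $r$, $\langle v,v_0^{\vee} \rangle$ and
$-\langle v,v_0^{\vee} \rangle$. By Proposition \ref{prop:criterion}, the
first set is the set of points of $M_L(v)$. In case (2) the second is that
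of $M_{\hat{L}}(w)$, and in case (1) the third is that of
$M_{\hat{L}}(-w^{\vee})$.

(ii) \emph{The bijections are isomorphisms of schemes.}
This is the usual argument. Let $T$ be a scheme of finite type over $\CC$.
The formulas for $\Phi$, $\Psi$ and $\dagger$ define functors on perfect
complexes on $X \times T$ and $Y \times T$, and $T$-flat sheaves are
perfect. These functors commute with base change. The functor $\dagger$ is
still an involution. The functors $\Phi$ and $\Psi$ are still mutually
inverse, since the convolutions of their kernels are the structure sheaves
of the diagonals. Finally, a complex whose derived restriction to every
closed fibre is a sheaf is itself a $T$-flat sheaf [Br1, Lem.~4.3]. Hence,
by (i), each of the two functors in the theorem and its inverse carry flat
families of stable sheaves to flat families of stable sheaves. So the moduli
functors are isomorphic, and so are their coarse moduli schemes.
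\end{proof}

\begin{ex}
Let $X$ be abelian, $v_0=1$, and $\E$ the Poincar\'e bundle. Let $\hat{L}$
be the ample generator on the dual surface. Then $\F_H$ sends
$v=r+c_1(L)+a\omega$ to $a-c_1(\hat{L})+r\omega$, and
$\langle v,v_0^{\vee} \rangle=-a$. For $r \geq 0$ we get
\[
M_L(r+c_1(L)+a\omega) \cong
\begin{cases}
M_{\hat{L}}(a+c_1(\hat{L})+r\omega), & a \geq 0,\\
M_{\hat{L}}(-a+c_1(\hat{L})-r\omega), & a \leq 0.
\end{cases}
\]
These contain the two special cases with which [Y1] begins.
\end{ex}

\begin{ex}
The condition $r \geq 0$ holds for the Mukai vector of any sheaf and is left
tacit in [Y1]. It cannot be dropped. In Example 1, take $r=a=-1$. Then
$M_L(v)$ is empty, whereas $M_{\hat{L}}(1+c_1(\hat{L})+\omega)$ contains
$I_Z \otimes \hat{L}$ for every subscheme $Z$ of length $k-1$.
\end{ex}

\begin{thebibliography}{MYY}

\bibitem[AB]{AB}
D. Arcara and A. Bertram,
{\it Bridgeland-stable moduli spaces for $K$-trivial surfaces},
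with an appendix by M. Lieblich, J. Eur. Math. Soc. {\bf 15} (2013), 1--38.

\bibitem[Br1]{Br1}
T. Bridgeland,
{\it Equivalences of triangulated categories and Fourier-Mukai transforms},
Bull. London Math. Soc. {\bf 31} (1999), 25--34.

\bibitem[Br2]{Br2}
T. Bridgeland,
{\it Stability conditions on K3 surfaces},
Duke Math. J. {\bf 141} (2008), 241--291.

\bibitem[H]{H}
D. Huybrechts,
{\it Derived and abelian equivalence of K3 surfaces},
J. Algebraic Geom. {\bf 17} (2008), 375--400.

\bibitem[MYY]{MYY}
H. Minamide, S. Yanagida and K. Yoshioka,
{\it Fourier-Mukai transforms and the wall-crossing behavior for
Bridgeland's stability conditions}, arXiv:1106.5217.

\bibitem[Mu1]{Mu1}
S. Mukai,
{\it Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard
sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[Mu2]{Mu2}
S. Mukai,
{\it On the moduli space of bundles on K3 surfaces I},
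Vector bundles on algebraic varieties (Bombay, 1984),
Oxford Univ. Press, 1987, 341--413.

\bibitem[P]{P}
D. Piyaratne,
{\it Stability conditions under the Fourier-Mukai transforms on abelian
threefolds}, arXiv:1709.09351.

\bibitem[Y1]{Y1}
K. Yoshioka,
{\it Some examples of isomorphisms induced by Fourier-Mukai functors},
arXiv:math/9902105.

\bibitem[Y2]{Y2}
K. Yoshioka,
{\it Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. {\bf 321} (2001), 817--884.

\bibitem[Y3]{Y3}
K. Yoshioka,
{\it A note on Fourier-Mukai transform}, arXiv:math/0112267.

\bibitem[Y4]{Y4}
K. Yoshioka,
{\it Fourier-Mukai transforms by a family of stable sheaves and preservation
of stability}, arXiv:2610.19449.

\end{thebibliography}

\end{document}
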